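\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Exact identified sets and point identification\\ in the BLP model with unobserved outside shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The BLP demand model takes the share of the outside good as an input, although this share is seldom measured. \citet{BHZ} assume only that it lies in a known set, and describe the identified set by support-function inequalities under non-atomicity and integrability conditions. We characterize the identified set exactly and without either condition. With $J$ products, their inequalities are the first of at most $J+1$ rounds of restrictions. The later rounds cannot be dropped: the first round can accept every value of a taste variance that is in fact point identified. We then determine when the outside share is needed at all. Suppose that $d$ exogenous characteristics have normal random coefficients. Under support and rank conditions, every parameter except the intercept is point identified with no information on the outside share, provided that $J\ge3$ and either $d\geq 2$ or zero is in the support of the characteristics. In regular designs with compactly supported instruments this condition is also necessary, and a random coefficient on an endogenous price leaves no parameter point identified.
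\end{abstract}

\section{Introduction}

The random-coefficients logit model of \citet{Berry} and \citet{BLP}, known as BLP, recovers demand from the market shares of $J$ products and an outside good. Sales data reveal how buyers divide among the $J$ products. They rarely reveal how many consumers bought nothing, so applied work usually fills in the outside share by assumption.

\citet{BHZ}, henceforth BHZ, replace this assumption with the restriction that the outside share belongs to a known set $S_0(w)$, where $w$ denotes the market data. Their Theorem 1 states that the identified set equals the solution set of a family of conditional support-function inequalities. It assumes that the data are non-atomic given the instruments and that the set of admissible demand shocks is integrable at every parameter value. That set of shocks is allowed to be unbounded, as it is in the leading cases $S_0=(0,1)$ and $S_0=[c,1)$.

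Our first contribution is an exact characterization of the identified set that needs no regularity condition (Theorem \ref{thm:exact}). It holds for every distribution of the data, every distribution of the random coefficients, and every measurable $S_0(w)$. When one of the inequalities binds, the outside share must attain the corresponding supremum. We therefore shrink $S_0(w)$ to the set of maximizers and impose the inequalities again. At most $J$ such reductions exhaust the content of the model. For two products and a normal random coefficient on price, the result has a closed form.

Our second contribution is to show that these further restrictions matter (Theorem \ref{thm:gap}). In the normal model with a fixed set $S_0$, the inequalities of BHZ are sharp in all regular designs if and only if $S_0$ is compact. For $S_0=(0,1)$, we give a design that satisfies their hypotheses, in which the variance of the random coefficient is point identified and their inequalities accept every variance. Thus their Theorem 1 delivers an outer set in general.

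Our third contribution concerns the size of the identified set. BHZ conclude that the model is typically partially identified. We show that in a broad class of normal models all slopes and the entire covariance matrix of the random coefficients are \emph{point} identified, even though the outside share is unknown and varies freely across markets (Theorem \ref{thm:point}). Three products and two exogenous characteristics with random coefficients suffice, and the characteristics may have an arbitrarily small support. We also prove a converse (Theorem \ref{thm:partial}). Together, the two theorems give a necessary and sufficient condition for point identification (Corollary \ref{cor:iff}).

Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} sets out the model. Section \ref{sec:id} characterizes the identified set, Section \ref{sec:point} studies point identification, and Section \ref{sec:concl} concludes. All proofs are in the Appendix.

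\subsection{Literature review}\label{sec:lit}

The closest paper is BHZ. We take from it the framework, the parametrization of the admissible shocks by the outside share, and the support-function inequalities. BHZ also show that the slopes of the plain logit model are point identified while its intercept is not; see \citet{HR} for a related use of market fixed effects. With random coefficients, \citet{Zhang} proves point identification when market size follows a parametric model. Theorem \ref{thm:point} uses no model of market size.

A second literature studies support-function characterizations in general. They are sharp under boundedness conditions \citep{EGH,BMM}; see \citet{CR} for instrumental variable models and \citet{FP} for a recent extension to infinitely many bounded moments. Without boundedness, \citet{Li} shows that they characterize a possibly larger set, the \emph{moment closure}; see also \citet{CRZ}. The possibility of a gap is therefore known. \citet{Li} also points out that moment restrictions can conceal support restrictions, and shows that once these are made explicit, the identified set and its moment closure cannot be told apart in finite samples. Theorem \ref{thm:exact} extracts the concealed restrictions under a conditional moment restriction and arrives at the identified set itself. Its method, successive maximization in orthogonal directions, is classical in the theory of set-valued integrals \citep{Olech} and in convex programming, where it is called facial reduction \citep{BW}.

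Finally, local expansions of the BLP share map have been used when the outside share is observed. \citet{FKRB} identify moments of the random coefficients from derivatives at zero characteristics, and \citet{SW} expand the inverse share map for small heterogeneity. The case of Theorem \ref{thm:point} with zero in the support is in the same spirit. The case $d\ge2$ rests on a different argument, which works away from zero.

\subsection{The standard BLP model}\label{sec:model}

Markets are i.i.d., and we omit the market index. Product $j=1,\dots,J$ has characteristics $x_j$ and price $p_j$. Write $X_j=(x_j',-p_j)'$ and $b=(\beta',\alpha)'$. Let $a_j\in\R^d$ be the subvector of $X_j$ that carries random coefficients. The matrices $X$ and $A$ have rows $X_j'$ and $a_j'$. A consumer obtains utility $\epsilon_0$ from the outside good and
\[
\delta_j+a_j'\zeta+\epsilon_j,\qquad \delta_j=X_j'b+\xi_j,
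\]
from product $j$. The $\epsilon_j$ are i.i.d.\ Type I extreme value and $\zeta\sim F_\lambda$. Both are independent of each other and of the market variables. The parameter is $\theta=(b,\lambda)\in\Theta$. The demand shocks $\xi\in\R^J$ and the instruments $z$ satisfy
\begin{equation}\label{eq:IV}
E[\,\|\xi\|\mid z]<\infty\quad\text{and}\quad E[\xi\mid z]=0\qquad\text{a.s.}
\end{equation}

The choice probabilities of a consumer of type $\zeta$ are
\[
\pi_0=\frac1{1+\sum_{l}\exp(\delta_l+a_l'\zeta)},\qquad \pi_j=\exp(\delta_j+a_j'\zeta)\,\pi_0 .
\]
Market shares are $s_j=\sigma_j(\delta,A;\lambda)=E_\zeta[\pi_j]$ for $j=0,\dots,J$. The map $\sigma=(\sigma_1,\dots,\sigma_J)$ is a bijection from $\delta\in\R^J$ onto $\{s:s_j>0,\ \sum_js_j<1\}$ \citep{Berry,BLP}. We denote its inverse by $\sigma^{-1}$.

\section{Identification with unobserved outside shares}\label{sec:id}

The researcher observes a vector $w\sim P$ that contains $(\tilde s,X,z)$, where $\tilde s_j=s_j/(1-s_0)>0$. The outside share is known to lie in $S_0(w)\subseteq(0,1)$, a correspondence with a Borel graph. Each candidate outside share implies the shock
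\[
\xi(s_0,w;\theta)=\sigma^{-1}\big(\tilde s(1-s_0),A;\lambda\big)-Xb .
\]
The identified set $\Theta_I(P)$ consists of those $\theta$ for which there is a joint distribution of $(w,s_0)$ such that $w\sim P$, $s_0\in S_0(w)$ a.s., and $\xi(s_0,w;\theta)$ satisfies \eqref{eq:IV}. The model does not require $s_0$ to be a function of $w$. The set described in Theorem 1 of BHZ is
\begin{equation}\label{eq:outer}
\Theta_O(P)=\Big\{\theta\in\Theta:\ \text{for a.e.\ }z,\ \ E\Big[\sup_{s_0\in S_0(w)}v'\xi(s_0,w;\theta)\Bigm|z\Big]\ge0\ \text{ for all }v\in\R^J\Big\}.
\end{equation}

\subsection{The identified set of the structural parameters}

Fix $\theta$ and $z$. For a correspondence $S(w)\subseteq S_0(w)$, define
\[
N(S)=E\Big[\inf_{s_0\in S(w)}\|\xi(s_0,w;\theta)\|\Bigm|z\Big],\qquad
H(v;S)=E\Big[\sup_{s_0\in S(w)}v'\xi(s_0,w;\theta)\Bigm|z\Big],
\]
with $\inf\emptyset=\infty$. If $N(S)<\infty$, then $S(w)$ is a.s.\ nonempty and $H(v;S)\in(-\infty,\infty]$ is well defined. Given a list of orthonormal vectors $v_1,\dots,v_k\in\R^J$, set
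\[
S_i(w)=\argmax_{s_0\in S_{i-1}(w)}v_i'\xi(s_0,w;\theta),\qquad i=1,\dots,k.
\]
This set is empty when the supremum is not attained. We call the list \emph{binding} if $N(S_{i-1})<\infty$ and $H(v_i;S_{i-1})=0$ for $i=1,\dots,k$. The empty list, with $k=0$, is binding.

\begin{theorem}[Exact identified set]\label{thm:exact}
For any $P$, $S_0$ and $\{F_\lambda\}$, a parameter $\theta\in\Theta$ belongs to $\Theta_I(P)$ if and only if, for a.e.\ $z$, every binding list $v_1,\dots,v_k$ with $0\le k\le J$ satisfies
\begin{equation}\label{eq:exact}
N(S_k)<\infty\qquad\text{and}\qquad H(v;S_k)\ge0\ \text{ for all }v\in\R^J .
\end{equation}
\end{theorem}

For $k=0$, the inequalities in \eqref{eq:exact} are those of BHZ, and integrability appears as a restriction on $\theta$ instead of an assumption. Non-atomicity plays no role, because the outside share may be random given $w$. If the inequalities at $k=0$ are strict for all $v\ne0$, no other list is binding and nothing remains to be checked. In every case, the criterion involves only conditional expectations of optima over the scalar $s_0$.

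The criterion becomes more explicit in the \emph{normal model}, where $\zeta\sim N(0,\Sigma)$ and $\lambda=\Sigma$ is positive semidefinite. Let $\tau=\ln((1-s_0)/s_0)$ be the log odds of a purchase, let $L(\delta)=\ln\sigma_0(\delta,A;\Sigma)$, and define
\begin{equation}\label{eq:K}
K(y;\delta)=\tfrac12y'\Sigma y+L(\delta+A\Sigma y)-L(\delta),\qquad y\in\R^d .
\end{equation}
This is the cumulant generating function of $\zeta$ among consumers who choose the outside good. Lemma \ref{lem:normal} shows that
\begin{equation}\label{eq:inv}
\delta_j=\ln\tilde s_j+\tau-K(a_j;\delta),\qquad |K(a_j;\delta)|\le C\|\Sigma\|\|A\|^2,
\end{equation}
where $C$ does not depend on $\delta$. The outside share can thus move the common level of the shocks without bound, but it moves their differences by a bounded amount.

Two consequences are immediate. If $S_0=(0,1)$, the supremum in \eqref{eq:outer} is infinite unless $\one'v=0$. If $S_0=[c,1)$, it is infinite whenever $\one'v<0$, so lowering the intercept never violates \eqref{eq:outer}.\footnote{In particular, the lower bound $-5$ on the intercept reported for $S_0=[0.8,1)$ in Section 2.4.1 of BHZ is not an implication of the population inequalities.}

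With two products and one random coefficient, the optimization over $s_0$ can be solved. Let $G(t)=e^t/(1+e^t)$ and define $\Delta_-$ and $\Delta_+$ by
\[
\Delta_-=\ln(\tilde s_1/\tilde s_2)-\tfrac12\Sigma(a_1^2-a_2^2),\qquad E_\zeta\big[G\big(\Delta_++(a_1-a_2)\zeta\big)\big]=\tilde s_1 .
\]
These are the limits of $\delta_1-\delta_2$ as the outside share tends to one and to zero.

\begin{corollary}[Closed form with two products]\label{cor:two}
Consider the normal model with $J=2$, $d=1$, $a_1a_2\ge0$ a.s., and $S_0=(0,1)$. Assume that $E[\|X\|^2+|\ln\tilde s_1|+|\ln\tilde s_2|\mid z]<\infty$ a.s. A parameter with $\Sigma>0$ belongs to $\Theta_I(P)$ if and only if, for a.e.\ $z$, either
\[
E[\min(\Delta_-,\Delta_+)\mid z]\ <\ E[X_1-X_2\mid z]'b\ <\ E[\max(\Delta_-,\Delta_+)\mid z]
\]
or these three numbers are equal. It belongs to $\Theta_O(P)$ if and only if the weak inequalities hold for a.e.\ $z$.
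\end{corollary}

The sign condition holds when the random coefficient is on price, as in the numerical design of BHZ.

\subsection{Are the support-function inequalities enough?}

Consider the normal model with unrestricted $(b,\Sigma)$. Call a design \emph{regular} if $E\|X\|^2<\infty$ and the two hypotheses of BHZ hold: $(\tilde s,X)$ is non-atomic given $z$, and for every $\theta$ some admissible outside share yields an integrable shock.

\begin{theorem}[Sharpness holds exactly for compact sets]\label{thm:gap}
Let $S_0$ be a nonempty set that is closed relative to $(0,1)$ and does not depend on $w$.
\begin{enumerate}
\item[(a)] If $S_0$ is compact, then $\Theta_O(P)=\Theta_I(P)$ in every regular design.
\item[(b)] If $S_0$ is not compact, then $\Theta_O(P)\ne\Theta_I(P)$ in some correctly specified regular design.
\item[(c)] If $S_0=(0,1)$, there is a correctly specified regular design with $d=1$ in which the projection of $\Theta_I(P)$ on $\Sigma$ is $\{0\}$, while that of $\Theta_O(P)$ is $[0,\infty)$.
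\end{enumerate}
\end{theorem}

Part (a) is the familiar bounded case. Parts (b) and (c) are counterexamples to Theorem 1 of BHZ as stated. They also separate \eqref{eq:outer} from the set in Theorem 2 of BHZ, which is defined through functions $s_0(w)$ and is therefore contained in $\Theta_I(P)$. Part (c) shows that taking the closure of $\Theta_I(P)$ does not remove the difference. Since $\Theta_I(P)\subseteq\Theta_O(P)$, none of this affects the coverage of confidence sets built from \eqref{eq:outer}.

\section{Point identification with unobserved outside shares}\label{sec:point}

This section studies the normal model with $J\ge2$ and $d\ge1$. Partition $X_j=(1,a_j',r_j')'$ and $b=(b_1,b_a',b_r')'$, so that $r_j$ collects the variables with fixed coefficients. Price belongs to either $a_j$ or $r_j$. The parameter space contains all $b$ and all positive semidefinite $\Sigma$. True values carry a star, and $\Sigma^*$ is positive definite.

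\subsection{When is the outside share dispensable?}

\begin{assumption}[Exogenous characteristics]\label{as:A}
The entries of $A$ are components of $z$. The support of $(a_1,\dots,a_J)$ is $\mathcal A^J$, where $\mathcal A\subseteq\R^d$ is closed and convex with nonempty interior.
\end{assumption}

\begin{assumption}[Rank]\label{as:rank}
$E[\|X\|\mid z]<\infty$ a.s. Consider all pairs $j\ne l$ and all points $(\bar A,\bar r)$ with $\bar a_j=\bar a_l$ in the support of $(A,E[r_j-r_l\mid z])$. The vectors $\bar r$ so obtained span $\R^{\dim r_j}$.
\end{assumption}

Assumption \ref{as:A} allows $\mathcal A$ to be an arbitrarily small ball, and it allows $r_j$ to contain an endogenous price. Assumption \ref{as:rank} is the rank condition of the differenced logit model, applied to products that agree in $a_j$. If $r_j$ is just the price, it says that cost shifters can create an expected price difference between two such products.

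\begin{theorem}[Point identification up to the intercept]\label{thm:point}
Let Assumptions \ref{as:A} and \ref{as:rank} hold, and suppose that
\begin{equation}\label{eq:cond}
J\ge3\qquad\text{and}\qquad\big(d\ge2\ \text{ or }\ 0\in\mathcal A\big).
\end{equation}
Then, for any $S_0$, every $\theta\in\Theta_I(P)$ satisfies $(b_a,b_r,\Sigma)=(b_a^*,b_r^*,\Sigma^*)$. If, in addition, $S_0=(0,1)$ and $\delta^*$ has a density on $\R^J$ given $(A,z)$, then
\[
\Theta_I(P)=\{(b_1,b_a^*,b_r^*,\Sigma^*):b_1\in\R\}.
\]
\end{theorem}

To see the idea, consider a market in which all the $a_j$ are close to one point $m$. Second differences of log shares across three products reveal the variance of tastes \emph{among buyers}. This differs from the variance in the population by a selection effect, which depends on the unknown outside share. In such a market, however, buyers are selected only on the index $m'\zeta$. Under normality, the variance of $\zeta$ conditional on this index is unaffected by selection, and so it is identified. When $d\ge2$, varying $m$ then recovers $\Sigma$. When $d=1$, conditioning on the index leaves no variance to measure, unless $m=0$.

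\subsection{When is partial identification unavoidable?}

The converse uses compactly supported instruments. It needs only a small amount of uncertainty about the outside share.

\begin{assumption}[Compact design]\label{as:compact}
The support $\mathcal Z$ of $z$ is compact. The conditional distribution $P_z^*$ of $(X,\delta^*)$ given $z$ has a version that is weakly continuous on $\mathcal Z$ and satisfies $\sup_z\int\|X\|^3dP_z^*<\infty$. Under each $P_z^*$, $\delta^*$ has a density on $\R^J$ given $A$. For some $\eta>0$, the set $S_0(w)$ a.s.\ contains every outside share with $|\tau-\tau^*|\le\eta$.
\end{assumption}

\begin{theorem}[Failure of point identification]\label{thm:partial}
Let Assumption \ref{as:compact} hold.
\begin{enumerate}
\item[(a)] If $P_z^*(a_1,\dots,a_J\text{ are distinct})>0$ for every $z\in\mathcal Z$, then $\Theta_I(P)$ contains a neighborhood of $\theta^*$.
\item[(b)] If $A$ is part of $z$, $d=1$, and $A\ne0$ on $\mathcal Z$, then $\Theta_I(P)$ contains every $\theta$ near $\theta^*$ with $b_r=b_r^*$.
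\item[(c)] If $A$ is part of $z$ and $J=2$, then $\Theta_I(P)$ contains $(b^*,c\Sigma^*)$ for every $c$ near one.
\end{enumerate}
\end{theorem}

Part (a) applies when price has a random coefficient and the price vector has a density given $z$. No parameter is then point identified, however many products and instruments there are. Parts (b) and (c) cover the two ways in which \eqref{eq:cond} can fail. Combining them with Theorem \ref{thm:point} gives the following result.

\begin{corollary}[Necessary and sufficient condition]\label{cor:iff}
Under Assumptions \ref{as:A}--\ref{as:compact}, $\Sigma$ is point identified if and only if \eqref{eq:cond} holds. In that case $b_a$ and $b_r$ are point identified as well.
\end{corollary}

The condition does not involve $S_0$ or $\eta$. For point identification of $\Sigma$, knowing the outside share up to an arbitrarily small error is no better than knowing nothing about it.

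\section{Conclusions}\label{sec:concl}

We have characterized the identified set of the BLP model with unobserved outside shares exactly and without regularity conditions. Support-function inequalities suffice in regular designs when the outside share is confined to a compact subset of $(0,1)$. Otherwise they may need to be iterated.

For normal random coefficients, we have also determined when the missing share prevents point identification. With three products and two exogenous characteristics carrying random coefficients, only the intercept is lost. With a random coefficient on an endogenous price and a compact design, every parameter is set identified. Elasticities in a given market depend on that market's outside share, so they remain set identified in general even when the slopes and $\Sigma$ are known.

Theorem \ref{thm:exact} is distribution free, but Section \ref{sec:point} uses normality, and its negative results use compact instrument support. We have not classified the remaining cases. Theorem \ref{thm:point} also relies on markets with nearly identical products. Identification of this kind need not permit estimation at the parametric rate \citep{KT}, and we leave the attainable rate open.

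\appendix
\section{Appendix}

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
We prove the result for an arbitrary Borel function $g(w,u)\in\R^J$ of the data and a latent scalar $u\in S_0(w)$, because this version is used again below. The theorem is the case $u=s_0$ and $g=\xi(s_0,w;\theta)$.

We use two facts from \citet[Theorems 18.1 and 21.10]{Kechris}. The projection of a Borel subset of a product of Polish spaces is universally measurable, and the subset admits a universally measurable selection on that projection. For a fixed probability measure, all suprema, sets of maximizers and selections below can therefore be taken to be Borel after a change on a null set.

Fix $z$, and let $P_z$ be the conditional distribution of $w$. Let $C(S)$ be the set of vectors $\int g\,d\mu$, where $\mu$ ranges over the probability measures on the graph of $S$ that have marginal $P_z$ and satisfy $\int\|g\|d\mu<\infty$. This set is convex.

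\medskip\noindent\underline{Part 1: If $N(S)<\infty$, then $C(S)\neq\emptyset$ and $\sup_{c\in C(S)}v'c=H(v;S)$.}
A selection $u_0(w)$ with $\|g(w,u_0)\|\le\inf_{S(w)}\|g\|+1$ shows that $C(S)\ne\emptyset$. The inequality ``$\le$'' is clear. For the reverse, let $h(w)=\sup_{S(w)}v'g$. Since $h\ge v'g(w,u_0)$, the function $\min(h,n)$ is integrable. Choose a selection $u_n$ with $v'g(w,u_n)\ge\min(h,n)-1/n$. Use $u_n$ where $\|g(w,u_n)\|\le M$ and $u_0$ elsewhere. This gives a point of $C(S)$, and letting $M\to\infty$ yields
\[
\sup_{c\in C(S)}v'c\ \ge\ \int\min(h,n)\,dP_z-1/n .
\]
Now let $n\to\infty$.

\medskip\noindent\underline{Part 2: If $0\in C(S_0)$, every binding list satisfies \eqref{eq:exact}.}
Let $\mu$ generate the point $0$. If $\mu$ is concentrated on the graph of $S_{i-1}$, then $\sup_{S_{i-1}(w)}v_i'g-v_i'g(w,u)$ is nonnegative $\mu$-a.s., and its integral is $H(v_i;S_{i-1})=0$. Hence $\mu$ is concentrated on the graph of $S_i$. By induction it is concentrated on the graph of $S_k$. Therefore $N(S_k)\le\int\|g\|d\mu<\infty$ and $H(v;S_k)\ge\int v'g\,d\mu=0$.

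\medskip\noindent\underline{Part 3: If every binding list satisfies \eqref{eq:exact}, then $0\in C(S_0)$.}
Take a binding list $v_1,\dots,v_k$ of maximal length. By Part 1, $C(S_k)$ is a nonempty convex subset of $C(S_0)$. Every $c\in C(S_k)$ satisfies $v_i'c=H(v_i;S_{i-1})=0$ for $i\le k$. So $C(S_k)$ lies in the orthogonal complement $W$ of $v_1,\dots,v_k$.

Suppose that $0\notin C(S_k)$. Then $W\ne\{0\}$, and separation within $W$ gives a unit vector $v\in W$ with $v'c\le0$ on $C(S_k)$. Part 1 gives $H(v;S_k)\le0$, so $H(v;S_k)=0$ by \eqref{eq:exact}. Then $v_1,\dots,v_k,v$ is a longer binding list, a contradiction.

\medskip\noindent\underline{Part 4: $\theta\in\Theta_I(P)$ if and only if $0\in C(S_0)$ for a.e.\ $z$.}
For necessity, condition the joint distribution of $(w,u)$ on $z$. For sufficiency, consider the pairs $(z,\mu)$ such that $\mu$ has marginal $P_z$, is concentrated on the graph of $S_0$, and satisfies $\int\|g\|d\mu<\infty$ and $\int g\,d\mu=0$. They form a Borel set, because $z\mapsto P_z$ is Borel and so is $\mu\mapsto\int\phi\,d\mu$ for each Borel $\phi\ge0$. The projection of this set on $z$ has probability one. It thus has a selection $z\mapsto\mu_z$ that is Borel off a null set. The distribution $\int\mu_z\,dP(z)$ has the required properties.
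\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Taking $\tau=0$ in \eqref{eq:inv} shows that $N(S_0)<\infty$. Also by \eqref{eq:inv}, $H(v;S_0)=\infty$ unless $v$ is a multiple of $(1,-1)'$. By Lemma \ref{lem:mono}, the two remaining directions give the weak inequalities. This proves the claim about $\Theta_O(P)$.

Suppose that $P(a_1\ne a_2\mid z)>0$. Then the two bounds differ, and neither supremum is attained on $\{a_1\ne a_2\}$. A binding direction gives $N(S_1)=\infty$, so \eqref{eq:exact} holds for all binding lists exactly when both inequalities are strict. Suppose instead that $a_1=a_2$ a.s.\ given $z$. Then the bounds coincide, and a binding direction leaves $S_0$ unchanged. The criterion reduces to the equality of the three numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Part 1 of the proof of Theorem \ref{thm:exact}, $\theta\in\Theta_O(P)$ if and only if $0$ lies in the closure of $C(S_0)$ for a.e.\ $z$.

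\medskip\noindent\underline{Part (a).}
The set $\{\xi(s_0,w;\theta):s_0\in S_0\}$ is compact. By \eqref{eq:inv}, its diameter is at most a constant times $1+\|A\|^2$, so it is integrably bounded. Its Aumann integral with respect to the product of $P_z$ and the uniform distribution on $[0,1]$ is $C(S_0)$. The integral of a closed-valued, integrably bounded correspondence is compact \citep{Aumann}. Hence $C(S_0)$ is closed.

\medskip\noindent\underline{Part (b).}
Let $J=2$, $d=1$, $X_j=(1,a_j,-p_j)'$, $p_1=p_2=1$ and $(a_1,a_2)=(1,0)$. Let $z$ be constant and let $\tilde s_1$ be uniform on $(0,1)$. These data are generated by $\Sigma=b_a=\alpha=0$, $\xi_j=1+\ln\tilde s_j$ and $b_1=\tau^*-1$, for any fixed admissible $\tau^*$. The design is regular by \eqref{eq:inv}.

Fix $\Sigma>0$. Let $\mathcal M$ be the set of pairs $(E[\delta_1-\delta_2],E[\tau])$ generated by admissible integrable choices of $\tau$. Since $a_2=0$, we have $\delta_2=\ln\tilde s_2+\tau$. Thus $\theta\in\Theta_I(P)$ if and only if $(b_a,b_1-\alpha+1)\in\mathcal M$, and $\theta\in\Theta_O(P)$ if and only if this pair lies in the closure of $\mathcal M$. The set $\mathcal T$ of admissible values of $\tau$ is closed and unbounded. By Lemma \ref{lem:mono}, $\delta_1-\delta_2$ is strictly increasing in $\tau$.

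Suppose that $\mathcal T$ has a maximum $\bar\tau$, and let $\bar D$ be the value of $E[\delta_1-\delta_2]$ at $\tau\equiv\bar\tau$. This value is attained only if $\tau=\bar\tau$ a.s., so $(\bar D,\bar\tau-1)\notin\mathcal M$. Now take $\tau_n\in\mathcal T$ with $\tau_n\to-\infty$. Independently of $w$, use $\tau_n$ with probability $1/(\bar\tau-\tau_n)$ and $\bar\tau$ otherwise. By \eqref{eq:inv}, the resulting points of $\mathcal M$ converge to $(\bar D,\bar\tau-1)$. The case in which $\mathcal T$ has a minimum is symmetric.

If $\mathcal T$ is unbounded in both directions, \eqref{eq:outer} requires only that $E[\Delta_-]\le b_a\le E[\Delta_+]$. The value $b_a=E[\Delta_+]$ is not attainable, because $\delta_1-\delta_2<\Delta_+$ for every $\tau$.

\medskip\noindent\underline{Part (c).}
Modify the design so that $z$ is binary and independent of $\tilde s$. Let $(a_1,a_2)$ equal $(1,0)$ at one value of $z$ and $(0,-1)$ at the other. The same parameter generates the data. Replacing $\tilde s_1$ by $1-\tilde s_1$ changes the signs of $\ln(\tilde s_1/\tilde s_2)$ and $\Delta_+$, so both have conditional mean zero. For $\Sigma>0$, Corollary \ref{cor:two} and Lemma \ref{lem:mono} show that membership in $\Theta_I(P)$ requires
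\[
-\Sigma/2<b_a<0\qquad\text{and}\qquad 0<b_a<\Sigma/2 .
\]
This is impossible. The weak inequalities hold at $b_a=0$ for every $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
Let $\theta\in\Theta_I(P)$, and fix a joint distribution of $(w,s_0)$ that supports it. Under this distribution, let $\bar K_z(y)=E[K(y;\delta)\mid z]$. Define $\bar K_z^*$ in the same way from $\Sigma^*$ and the true distribution, and set
\[
q_z(y)=\bar K_z(y)-\bar K_z^*(y)+(b_a-b_a^*)'y .
\]
The matrix $A$ is a function of $z$. By Lemma \ref{lem:normal}, $\bar K_z$ and $\bar K_z^*$ are smooth and convex, and each of their derivatives is bounded uniformly in $z$ when $(A,y)$ stays in a bounded set. By \eqref{eq:IV} and \eqref{eq:inv},
\[
E[\ln(\tilde s_j/\tilde s_l)\mid z]=\bar K_z(a_j)-\bar K_z(a_l)+E[X_j-X_l\mid z]'b .
\]
The same equation holds at the true values. Subtracting gives, for a.e.\ $z$ and all $j,l$,
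\begin{equation}\label{eq:q}
q_z(a_j)-q_z(a_l)+E[r_j-r_l\mid z]'(b_r-b_r^*)=0 .
\end{equation}
Every neighborhood of a support point has positive probability, so the sequences $z_n$ below can be chosen to satisfy \eqref{eq:q}.

\medskip\noindent\underline{Part 1: $b_r=b_r^*$.}
Let $(\bar A,\bar r)$ be as in Assumption \ref{as:rank}, and approach it along a sequence $z_n$. The difference of the first two terms in \eqref{eq:q} tends to zero, so $\bar r'(b_r-b_r^*)=0$. The vectors $\bar r$ span the space, which proves the claim. Hence $q_z(a_1)=\dots=q_z(a_J)$ for a.e.\ $z$.

\medskip\noindent\underline{Part 2: Markets with nearly identical products.}
Take $m\in\mathcal A$ and $h\in\R^d$ such that $m+\varepsilon h\in\mathcal A$ for all small $\varepsilon>0$. Let $\varepsilon_n\downarrow0$. Choose $z_n$ so that, up to errors of at most $\varepsilon_n^3$,
\[
a_2=m+\varepsilon_nh,\qquad a_3=m+2\varepsilon_nh,\qquad a_j=m\ \text{ for }j\notin\{2,3\}.
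\]
The values of $q_{z_n}$ at $m$, $m+\varepsilon_nh$ and $m+2\varepsilon_nh$ then agree up to $O(\varepsilon_n^3)$. By Taylor's theorem,
\[
h'\nabla q_{z_n}(m)\to0\qquad\text{and}\qquad h'\nabla^2q_{z_n}(m)h\to0 .
\]
By \eqref{eq:K},
\[
\nabla\bar K_z(m)=\Sigma m+\Sigma A'E[\nabla L\mid z],\qquad
\nabla^2\bar K_z(m)=\Sigma+\Sigma A'E[\nabla^2L\mid z]A\Sigma ,
\]
where the derivatives of $L$ are evaluated at $\delta+A\Sigma m$ and are bounded. Moreover, $A\to\one m'$. Along a subsequence, the gradient therefore converges to $\varphi\Sigma m$ and the Hessian to $V=\Sigma-\psi\Sigma mm'\Sigma$, for some scalars $\varphi$ and $\psi$. The matrix $V$ is positive semidefinite by convexity. The same holds for the starred objects along a further subsequence. Thus
\begin{equation}\label{eq:limit}
h'(b_a-b_a^*)+\varphi\,h'\Sigma m-\varphi^*h'\Sigma^*m=0,\qquad h'Vh=h'V^*h .
\end{equation}
The scalars $\varphi,\psi,\varphi^*,\psi^*$ may depend on both $m$ and $h$.

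\medskip\noindent\underline{Part 3: $\Sigma=\Sigma^*$ and $b_a=b_a^*$.}
If $d=1$ and $0\in\mathcal A$, take $m=0$ and any $h\ne0$ that points into $\mathcal A$. Then \eqref{eq:limit} gives both claims.

Now let $d\ge2$. Let $m$ be interior to $\mathcal A$, so that every $h$ is allowed in Part 2. Define
\[
Q(h)=\min_{t\in\R}\,(h-tm)'\Sigma(h-tm),
\]
and define $Q^*$ from $\Sigma^*$ in the same way. Write $h=h^\circ+tm$ with $t$ a minimizer, so that $m'\Sigma h^\circ=0$. For any positive semidefinite $V$ of the form above,
\begin{equation}\label{eq:schur}
h'Vh=Q(h)+t^2m'Vm\ge Q(h),\qquad h^{\circ\prime}Vh^\circ=Q(h).
\end{equation}
Apply \eqref{eq:limit} in the direction $h^\circ$, and use \eqref{eq:schur} for both $\Sigma$ and $\Sigma^*$. This yields
\[
Q(h)=h^{\circ\prime}Vh^\circ=h^{\circ\prime}V^*h^\circ\ge Q^*(h^\circ)=Q^*(h).
\]
Exchanging the roles of $\Sigma$ and $\Sigma^*$ gives $Q=Q^*$. For any $u\in\R^d$ with $u'm=0$, it follows that
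\begin{equation}\label{eq:dual}
\sup_h\{2u'h-h'\Sigma h\}=\sup_h\{2u'h-Q(h)\}=\sup_h\{2u'h-Q^*(h)\}=u'(\Sigma^*)^{-1}u .
\end{equation}
Since $d\ge2$, there is $u_0\ne0$ orthogonal to a given interior point $m_0$. Every $u$ near $u_0$ is orthogonal to the interior point $m_0-(u'm_0/\|u\|^2)u$. So the two ends of \eqref{eq:dual} agree on a nonempty open set of $u$. The left end is finite only on the range of $\Sigma$, so $\Sigma$ is invertible and that end equals $u'\Sigma^{-1}u$. Quadratic forms that agree on an open set are equal, and hence $\Sigma=\Sigma^*$.

The first equation in \eqref{eq:limit} now gives $h'(b_a-b_a^*)=0$ whenever $h'\Sigma^*m=0$. So $b_a-b_a^*$ is a multiple of $\Sigma^*m$ for every interior $m$. Two linearly independent choices of $m$ give $b_a=b_a^*$.

\medskip\noindent\underline{Part 4: The intercept.}
Impose the additional conditions, and let $\theta$ differ from $\theta^*$ only in $b_1$. Fix a $z$ at which \eqref{eq:IV} holds for the true shocks and the density condition holds. Then $N(S_0)<\infty$. If $\one'v\ne0$, then $H(v;S_0)=\infty$ by \eqref{eq:inv}. If $\one'v=0$, then $v'\xi(s_0,w;\theta)=v'\xi(s_0,w;\theta^*)$, so $H(v;S_0)\ge0$.

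If $H(v;S_0)=0$, the true outside share maximizes $v'\xi$ a.s., so the derivative of $v'\xi$ in $\tau$ vanishes at $\delta^*$ a.s. Up to terms that do not vary with $\tau$, $v'\xi$ is the function $\Psi$ of Lemma \ref{lem:rigid} with $T\phi=\sum_jv_j\phi(A\Sigma^*a_j)$. By that lemma and the density condition, $v'\xi$ is a.s.\ constant in $\tau$. By induction, every binding list has $S_k=S_0$ a.s. Theorem \ref{thm:exact} gives $\theta\in\Theta_I(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partial}]
We write $K_\Sigma$ and $L_\Sigma$ when the covariance matrix varies. Let $\Gamma_j=A\Sigma^*a_j$. For $|u|\le\eta$, let $\delta(u,\Sigma)$ be the vector of mean utilities that generates, under $\Sigma$, the true inside shares and the log odds $\tau^*+u$. It is continuous in $(A,\delta^*,u,\Sigma)$, and $\delta(0,\Sigma^*)=\delta^*$. Define
\[
f(y)=u-K_\Sigma\big(y;\delta(u,\Sigma)\big)+K_{\Sigma^*}(y;\delta^*).
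\]
By \eqref{eq:inv}, the implied shock at $\theta$ is $\xi_j^*+f(a_j)-X_j'(b-b^*)$. It therefore suffices to find a random $u\in[-\eta,\eta]$, drawn conditionally on $(z,X,\delta^*)$, such that
\begin{equation}\label{eq:goal}
E[f(a_j)-X_j'(b-b^*)\mid z]=0,\qquad j=1,\dots,J .
\end{equation}

\medskip\noindent\underline{Part 1: Normalization.}
In each case we restrict $\theta$ as in the statement and define $g\in\R^J$ such that $E[g\mid z]=0$ implies \eqref{eq:goal}. In (b) and (c), the normalization keeps the equations from degenerating when products coincide.

In case (a), let $g_j=f(a_j)-X_j'(b-b^*)$.

In case (b), let $\tilde f(y)=f(y)-(b_1-b_1^*)-(b_a-b_a^*)y$, and let $g_j=\tilde f[a_1,\dots,a_j]$ be its divided difference, with repeated nodes allowed. Newton's formula reads $\tilde f(a_j)=\sum_{l\le j}g_l\prod_{i<l}(a_j-a_i)$. The products are functions of $z$, which gives the implication.

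In case (c), $\Sigma=c\Sigma^*$. Let $e\in\R^2$ be a unit vector with $\Gamma_1-\Gamma_2=\|\Gamma_1-\Gamma_2\|e$, and define
\[
R_c(\delta)=\frac c2\,\one'e+c\int_0^1e'\nabla L_{c\Sigma^*}\big(\delta+c\Gamma_2+ct(\Gamma_1-\Gamma_2)\big)\,dt .
\]
Since $\one'(\Gamma_1-\Gamma_2)=a_1'\Sigma^*a_1-a_2'\Sigma^*a_2$, we have
\[
K_{c\Sigma^*}(a_1;\delta)-K_{c\Sigma^*}(a_2;\delta)=\|\Gamma_1-\Gamma_2\|R_c(\delta).
\]
Let $g_1=f(a_2)$ and $g_2=R_1(\delta^*)-R_c(\delta(u,c\Sigma^*))$. Then $f(a_1)=g_1+\|\Gamma_1-\Gamma_2\|g_2$, which gives the implication.

Let $I=\mathcal Z$ in cases (a) and (b). In case (c), let $I$ be the set of all pairs $(z,e)$ as above. In each case $I$ is compact. By Lemma \ref{lem:normal}, $g$ is continuous in $(X,\delta^*,u,e,\theta)$ and satisfies $\|g\|\le C(1+\|X\|^2)$ for $\theta$ near $\theta^*$. Here we use that $A$ is bounded in (b) and (c), and that a divided difference is an integral of a derivative over a simplex. Weak continuity and the bound on third moments then imply that
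\[
\Phi(\iota,v,\theta)=\int\max_{|u|\le\eta}v'g\ dP_z^*
\]
is jointly continuous in $\iota\in I$, $v$ and $\theta$.

\medskip\noindent\underline{Part 2: $\Phi(\iota,v,\theta^*)>0$ for all $\iota\in I$ and $v\ne0$.}
At $\theta^*$ we have $g=0$ when $u=0$, so $\Phi\ge0$. Suppose that $\Phi(\iota,v,\theta^*)=0$. Then the derivative of $v'g$ at $u=0$ vanishes $P_z^*$-a.s. In each case, $v'g=\Psi(\delta(u,\Sigma^*))-\Psi(\delta^*)$, where $\Psi$ is as in Lemma \ref{lem:rigid} for the functional $T$ given below. Because $\delta^*$ has a density given $A$, the conclusions of that lemma hold for $P_z^*$-a.e.\ $A$. We deduce that $v=0$.

In case (a), $T\phi=\sum_jv_j\phi(\Gamma_j)$. Take such an $A$ with distinct rows. The lemma gives $\sum_jv_j\exp(a_l'\Sigma^*a_j)=0$ for every $l$. Hence
\[
E_\zeta\Big[\Big(\sum\nolimits_jv_j\exp\big(a_j'\zeta-\tfrac12a_j'\Sigma^*a_j\big)\Big)^2\Big]=\sum_{j,l}v_jv_l\exp(a_l'\Sigma^*a_j)=0 .
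\]
Exponentials with distinct exponents are linearly independent, and $\zeta$ has full support. So $v=0$.

In case (b), let $\ell(\phi)=\sum_jv_j\phi[a_1,\dots,a_j]$ for smooth $\phi$ on $\R$. This is a finite linear combination of values and derivatives of $\phi$. Here $T\phi=\ell(y\mapsto\phi(A\Sigma^*y))$, and the lemma gives $\ell(y\mapsto L(\delta+A\Sigma^*y))=0$ for all $\delta$. Choose $l$ with $a_l\ne0$, and send the other coordinates of $\delta$ to $-\infty$. By Lemma \ref{lem:normal}(iv),
\begin{equation}\label{eq:conv}
\ell\big(y\mapsto L_1(t+\kappa y)\big)=0\quad\text{for all }t\in\R,
\end{equation}
where $\kappa=a_l\Sigma^*\ne0$ and $L_1(t)=\ln E_\zeta[(1+e^{t+a_l\zeta})^{-1}]$. By the same part of the lemma, all derivatives of $L_1$ are $O(e^t)$ as $t\to-\infty$. The shift formula \eqref{eq:shift} gives $L_1(t)=\gamma/2-t+L_1(\gamma-t)$ with $\gamma=a_l^2\Sigma^*$. So $L_1''$ and its derivatives decay exponentially in both directions, and $\int L_1''=-1$. Differentiating \eqref{eq:conv} twice and taking Fourier transforms yields
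\[
\widehat{L_1''}(\omega)\ \ell\big(y\mapsto e^{\mathrm i\omega\kappa y}\big)=0\quad\text{for all }\omega\in\R .
\]
The first factor is nonzero near $\omega=0$, so the second vanishes there. Its derivatives at $\omega=0$ show that $\ell$ annihilates every polynomial. Since $\ell\big(\prod_{i<j}(y-a_i)\big)=v_j$, we get $v=0$.

In case (c), $T\phi=v_1\phi(\Gamma_2)+v_2\int_0^1e'\nabla\phi(\Gamma_2+t(\Gamma_1-\Gamma_2))\,dt$. The condition $T1=0$ gives $v_1=0$. Then $T(\rho\mapsto \exp\rho_l)$ is a positive multiple of $v_2e_l$, and it vanishes for $l=1,2$. So $v_2=0$.

\medskip\noindent\underline{Part 3: Conclusion.}
By continuity and compactness, $\Phi(\iota,v,\theta)>0$ for all $\iota\in I$, all unit vectors $v$, and all $\theta$ near $\theta^*$ of the stated form. In case (c), fix a Borel choice $e(z)$. Apply the general version of Theorem \ref{thm:exact} to $g$, with data $(z,X,\delta^*)$ and latent variable $u\in[-\eta,\eta]$. The only binding list is the empty one, and it satisfies \eqref{eq:exact}. So there is a random $u$ with $E[g\mid z]=0$, which gives \eqref{eq:goal}.
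\end{proof}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:normal}
The following statements hold in the normal model.
\begin{enumerate}
\item[(i)] $K(y;\delta)=\ln\big(E_\zeta[e^{y'\zeta}\pi_0]/E_\zeta[\pi_0]\big)$. This function is convex in $y$, and the equality in \eqref{eq:inv} holds.
\item[(ii)] Each partial derivative of $L$ of order $n\ge1$ is bounded by a constant that depends only on $n$ and $J$. In particular, the bound in \eqref{eq:inv} holds.
\item[(iii)] The map $\sigma$ is real analytic in $\delta$, and its Jacobian $B$ is positive definite. The function $L$ and its derivatives are continuous in $(\delta,A,\Sigma)$, and $\sigma^{-1}$ is continuous in $(s,A,\Sigma)$.
\item[(iv)] $L(\delta)=\mathcal L(e^{\delta_1},\dots,e^{\delta_J})$, where $\mathcal L$ is infinitely differentiable on $[0,\infty)^J$, $\mathcal L(0)=0$, and $\partial_l\mathcal L(0)=-\exp(a_l'\Sigma a_l/2)$.
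\end{enumerate}
\end{lemma}

\begin{proof}
For bounded measurable $\phi$, the normal distribution satisfies
\begin{equation}\label{eq:shift}
E_\zeta[e^{y'\zeta}\phi(\zeta)]=e^{y'\Sigma y/2}E_\zeta[\phi(\zeta+\Sigma y)] .
\end{equation}
Taking $\phi=\pi_0$ gives the formula in (i). Convexity follows because $K$ is a cumulant generating function. Since $s_j=e^{\delta_j}E_\zeta[e^{a_j'\zeta}\pi_0]$, we get $\ln(s_j/s_0)=\delta_j+K(a_j;\delta)$, and the left side equals $\ln\tilde s_j+\tau$.

For (ii), note that $\partial_l\pi_0=-\pi_0\pi_l$ and $\partial_l\pi_j=\pi_j(1\{j=l\}-\pi_l)$. Each derivative of $\pi_0$ is thus $\pi_0$ times a fixed polynomial in $\pi_1,\dots,\pi_J\in[0,1]$. So the ratio of any derivative of $\sigma_0$ to $\sigma_0$ is bounded. The derivatives of $L$ are polynomials in these ratios.

For (iii), the $\pi_j$ are holomorphic and bounded by $2$ in modulus on $\{\max_l|\mathrm{Im}\,\delta_l|<1\}$, so their expectations are holomorphic there. The Jacobian is $B=E_\zeta[\mathrm{diag}(\pi)-\pi\pi']$ with $\pi=(\pi_1,\dots,\pi_J)'$. It is positive definite because all $J+1$ choice probabilities are positive. Continuity of $\sigma$, $L$ and their derivatives follows from dominated convergence, after writing $\zeta$ as $\Sigma^{1/2}$ times a standard normal vector. By \eqref{eq:inv}, $\sigma^{-1}$ is locally bounded. It also has a closed graph, so it is continuous.

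For (iv), $\mathcal L(\omega)=\ln E_\zeta[(1+\sum_l\omega_le^{a_l'\zeta})^{-1}]$. We can differentiate under the expectation because each $e^{a_l'\zeta}$ has moments of all orders.
\end{proof}

In the remaining lemmas, a dot denotes the derivative with respect to $\tau$ when $\tilde s$ is held fixed. Since $s=\tilde s\,G(\tau)$, we have $\dot\delta=\sigma_0B^{-1}\sigma$.

\begin{lemma}\label{lem:rigid}
Fix $A$ and $\Sigma$. For smooth $\phi$ on $\R^J$, let $T\phi$ be a finite sum of integrals of $\phi$ and its partial derivatives against finite signed measures with compact support. Define
\[
\Psi(\delta)=\big(\tau(\delta)+L(\delta)\big)\,T1-T\big(\rho\mapsto L(\delta+\rho)\big),
\]
where $\tau(\delta)=\ln((1-\sigma_0)/\sigma_0)$. If $\dot\Psi=0$ on a set of positive Lebesgue measure, then $\Psi\equiv0$, $T1=0$, and $T(\rho\mapsto \exp\rho_l)=0$ for $l=1,\dots,J$.
\end{lemma}

\begin{proof}
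By Lemma \ref{lem:normal}(iii), $\dot\Psi=\sigma_0\nabla\Psi'B^{-1}\sigma$ is real analytic on $\R^J$, so it vanishes identically. Hence $\Psi$ is constant on each curve $\tau\mapsto\sigma^{-1}(\tilde s\,G(\tau))$. By \eqref{eq:inv}, every $\delta_l$ tends to $-\infty$ along such a curve as $\tau\to-\infty$. By Lemma \ref{lem:normal}(iv), the function
\[
F(\omega)=T\big(\rho\mapsto\mathcal L(\omega_1e^{\rho_1},\dots,\omega_Je^{\rho_J})\big)
\]
is smooth on $[0,\infty)^J$, with $F(0)=0$. Therefore $\Psi=\tau\,T1+o(1)$ as $\tau\to-\infty$. It follows that $T1=0$ and that $\Psi=0$ on the curve. The curves cover $\R^J$, so $\Psi\equiv0$ and $F\equiv0$. Finally, $0=\partial_lF(0)=-\exp(a_l'\Sigma a_l/2)\,T(\rho\mapsto\exp\rho_l)$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $J=2$, $d=1$, $\Sigma>0$ and $a_1a_2\ge0$, and fix $\tilde s$. Then $\delta_1-\delta_2\to\Delta_\pm$ as $\tau\to\pm\infty$. As a function of $\tau$, the difference $\delta_1-\delta_2$ is strictly increasing if $|a_1|>|a_2|$, strictly decreasing if $|a_1|<|a_2|$, and constant if $a_1=a_2$.
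\end{lemma}

\begin{proof}
As $\tau\to-\infty$, \eqref{eq:inv} and Lemma \ref{lem:normal}(iv) give $K(a_j;\delta)\to\Sigma a_j^2/2$, which yields $\Delta_-$. As $\tau\to\infty$, both $\delta_j$ tend to $\infty$ and their difference stays bounded. By dominated convergence, each limit point of the difference solves the equation that defines $\Delta_+$, and this equation has a unique solution.

If $a_1=a_2$, then $\delta_1-\delta_2=\ln(\tilde s_1/\tilde s_2)$. Otherwise, after relabeling the products and replacing $\zeta$ by $-\zeta$ if necessary, we may assume that $a_1>a_2\ge0$. The $j$th row of $B$ sums to $E_\zeta[\pi_j\pi_0]$. Therefore
\[
\frac{\det B}{s_0}\,(\dot\delta_1-\dot\delta_2)=s_1E_\zeta[\pi_2\pi_0]-s_2E_\zeta[\pi_1\pi_0]=-s_2^2\,\mathrm{Cov}_2(\pi_0,\pi_1/\pi_2),
\]
where $\mathrm{Cov}_2$ refers to the distribution of $\zeta$ reweighted by $\pi_2/s_2$. The function $\pi_0$ is strictly decreasing in $\zeta$, and $\pi_1/\pi_2$ is strictly increasing. So the covariance is negative, and $\dot\delta_1>\dot\delta_2$.
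\end{proof}

\end{document}
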